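\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GA}[1]{\mathbb{A}(#1)}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sat}{\GA{G} \models t \approx t'}

\begin{document}

\title[Bracketing identities of graph algebras]
{Bracketing identities of graph algebras. \\
A short proof of the satisfaction criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short, self-contained proof is given of the theorem of Lehtonen and
Waldhauser that describes the digraphs whose graph algebras satisfy a given
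bracketing identity. One of its ten conditions is shown to be redundant, and
the dichotomy for associative spectra of graph algebras is derived anew.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

This paper is concerned with the consequences of the associative law that hold
in a graph algebra. Graph algebras, which go back to Shallon~\cite{Shallon},
turn the edge relation of a digraph into a binary operation. The associative
spectrum of Cs\'ak\'any and Waldhauser~\cite{CsaWal} records how many different
functions arise from the bracketings of a product of $n$ factors.

Lehtonen and Waldhauser brought the two notions together. In \cite{PartI} they
found the spectra of undirected graphs and described the digraphs that satisfy
no nontrivial bracketing identity. The main theorem of the sequel
\cite[Theorem~7.31]{PartII} says that the graph algebra of a finite or infinite
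digraph satisfies a given nontrivial bracketing identity exactly when ten
explicit conditions hold. Their proof, the only one known to us, builds on four
lemmata of \cite[Section~4]{PartI}. It treats most of the necessary conditions
separately, one of them by a long case analysis, and it obtains sufficiency
from a further analysis with ten cases, nested four levels deep.

In Section~\ref{sec:satisfaction}, we prove the same theorem without these
case analyses, using only the elementary facts recalled in
Section~\ref{sec:prelim}. A bracketing identity holds in $\GA{G}$ when two
rooted trees on a common vertex set have the same homomorphisms into $G$. The
new observation is Lemma~\ref{lem:cycle}: in this situation, \emph{a vertex
whose sets of descendants in the two trees differ is mapped onto a cycle by
every homomorphism.} Three of the conditions, including the most difficult one,
are instances of this fact. Six others come from the single pair of inclusions
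in Lemma~\ref{lem:fork}. For sufficiency we recover the same fact from the
conditions, and then all edges can be checked by one argument.

The parameters, whirls and collapsing maps are taken from \cite{PartI,PartII}.
Lemma~\ref{lem:graft} isolates a step that occurs repeatedly in those papers.
Lemma~\ref{lem:fork} adapts \cite[Lemmata~7.1 and~7.29]{PartII}, and
Lemma~\ref{lem:Z} is proved essentially as \cite[Lemma~7.16]{PartII}.

The last two sections are applications and play no part in the proof of the
main theorem. Section~\ref{sec:special} deals with trees of height at most two.
In Section~\ref{sec:dichotomy}, this special case and the pigeonhole principle
give the spectrum dichotomy \cite[Theorem~9.6]{PartII}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}
\label{sec:prelim}

\subsection{Digraphs}

Digraphs may be infinite and may have loops. We write $u \to v$ if $(u,v)$ is
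an edge. By a \emph{component} we mean a strongly connected component; it is
\emph{trivial} if it is a single vertex without a loop. A vertex is
\emph{cyclic} if its component is nontrivial, that is, if it lies on a closed
walk of positive length. Within its component, a cyclic vertex is the end of
walks of every length and the start of an infinite walk. For $j \geq 0$, put
\[
N_j(u) := \{ v \mid \text{$u \to v$ and some walk of length $j$ starts at $v$} \}.
\]
Thus $N_0(u)$ is the outneighbourhood of $u$, and each $N_j(u)$ contains all
cyclic outneighbours of $u$. If $N_j(u) = N_j(w)$, then $N_i(u) = N_i(w)$ for
all $i \geq j$.

For $m \geq 1$, an \emph{$m$-whirl} is a digraph whose vertex set is
partitioned into nonempty \emph{blocks} $V_i$ ($i \in \ZZ_m$) and whose edge
set is $\bigcup_i V_i \times V_{i+1}$.

The \emph{graph algebra} $\GA{G}$ has universe $V(G) \cup \{\infty\}$. The
product $uv$ is $u$ if $u \to v$, and it is $\infty$ in all other cases.

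\subsection{Bracketings and DFS trees}

Let $B_n$ be the set of bracketings of $x_1 x_2 \cdots x_n$, and order
$X_n := \{x_1, \dots, x_n\}$ by subscripts. Each $t \in B_n$ has a rooted tree
$G(t)$ on $X_n$. A variable gives a single vertex, and $G(t_1 t_2)$ arises by
making the root of $G(t_2)$ a child of the root of $G(t_1)$. Edges point from
parents to children. Every vertex counts among its own ancestors and
descendants, and $T_x$ denotes the subtree of $T$ on the descendants of $x$.

The map $t \mapsto G(t)$ is a bijection from $B_n$ onto the set of \emph{DFS
trees}, the rooted trees $T$ on $X_n$ in which each $V(T_x)$ is an interval
with least element $x$. (To invert it, split off the subtree at the last child
of the root and proceed recursively.) In a DFS tree,
\begin{equation}
\label{eq:next}
\text{if $b$ is the first vertex after $V(T_y)$, its parent is a proper
ancestor of $y$.}
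\end{equation}
Indeed, the parent $p$ precedes $b$ and lies outside $T_y$. So $p < y < b$, and
the interval $V(T_p)$ contains $y$. It follows that $V(T_y)$ extends from $y$
up to, but not including, the first later vertex whose depth is at most that of
$y$, and up to $x_n$ if there is no such vertex. In particular, the depths
determine the tree.

By induction on $t$, an assignment $\varphi$ gives $t$ the value $\varphi(x_1)$
in $\GA{G}$ if $\varphi$ is a homomorphism $G(t) \to G$, and the value $\infty$
otherwise. This proves the following.

\begin{proposition}[{P\"oschel, Wessel \cite[Proposition~1.5(2)]{PosWes}}]
\label{prop:hom}
For $t, t' \in B_n$, we have $\sat$ if and only if $G(t)$ and $G(t')$ have the
same homomorphisms into $G$.
\end{proposition}

To \emph{collapse} a rooted tree on a walk $v_0 \to v_1 \to \cdots$, whose
length is at least the height of the tree, is to send the vertices at distance
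$i$ from the root to $v_i$, for every $i$. This is a homomorphism.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Satisfaction of bracketing identities}
\label{sec:satisfaction}

Fix a digraph $G$ and distinct $t, t' \in B_n$, and put $T := G(t)$,
$T' := G(t')$. We write $d(x)$ for the depth of $x$ in $T$ and $h(x)$ for the
height of $T_x$; the symbols $d'(x)$ and $h'(x)$ refer to $T'$.

The parameters of \cite{PartII} are introduced as they are needed, without the
subscripts $t,t'$; see Table~\ref{table:parameters}. All of them are symmetric
in $t$ and $t'$, so the two trees may always be interchanged. The supremum of
an unbounded set of integers is $\infty$, and that of the empty set is
$-\infty$. We first derive the necessary conditions and then collect them in
Theorem~\ref{thm:main}.

\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\toprule
bracketings & Definition & digraph & Definition \\
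\midrule
$H$, $M$, $L$, $\lambda$ & \ref{def:trees} &
$P_G$, $E_G$, $O_G$, $B_G$ & \ref{def:paths} \\
$Z$ & \ref{def:Z} & $M_G$, $\lambda_G$ & \ref{def:MG} \\
$Y$, $\omega$ & \ref{def:omega} & $Z_G$ & \ref{def:Z} \\
 & & $\omega_G$ & \ref{def:omega} \\
\bottomrule
\end{tabular}

\medskip
\caption{Where the parameters are defined.}
\label{table:parameters}
\end{table}

\begin{definition}
\label{def:trees}
Let $H$ be the smaller of the heights of $T$ and $T'$, and let $M$ be the
greatest common divisor of the numbers $d(x) - d'(x)$. Let $L \geq 0$ be the
largest integer such that $d(x) = d'(x)$ whenever
$\min(d(x), d'(x)) \leq L$. Put
\begin{align*}
\Lambda &:= \{ x \mid d(x) \neq d'(x),\ L + 1 \in \{d(x), d'(x)\} \}, &
\lambda &:= \min_{x \in \Lambda} \max(h(x), h'(x)), \\
\Delta &:= \{ x \mid T_x \neq T'_x \}, &
D &:= \{ x \mid V(T_x) \neq V(T'_x) \}.
\end{align*}
Note that $x_1 \in \Delta$, and that $\Lambda \neq \emptyset$ by the maximality
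of $L$. We call a vertex \emph{moved} if it has different parents in $T$ and
$T'$.
\end{definition}

\begin{example}
For $t = x_1((x_2 x_3)(x_4 x_5))$ and $t' = x_1(x_2(x_3(x_4 x_5)))$, the depth
sequences are $(0,1,2,2,3)$ and $(0,1,2,3,4)$. Here $H = 3$ and
$M = L = \lambda = 1$. The only moved vertex is $x_4$, and
$\Lambda = \{x_4\}$, $\Delta = \{x_1, x_2, x_3\}$, $D = \{x_3\}$.
\end{example}

\begin{lemma}
\label{lem:trees}
The trees $T$ and $T'$ have the following properties.
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{tr:deep}
Every $y \in D$ satisfies $d(y) > L$.
\item\label{tr:Delta}
A vertex $x$ is in $\Delta$ if and only if $T_x$ contains a vertex of $D$.
Hence $\Delta$ is closed under taking ancestors in $T$, and $d(x) + h(x) > L$
for all $x \in \Delta$.
\item\label{tr:moved}
Let $b$ be moved, with parent $p$ in $T$ and parent $q$ in $T'$. Then
$p, q \in \Delta$, $d(p) \equiv d(q) \pmod{M}$, and $d(b) > L$. If $e$ is the
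ancestor of $b$ at depth $L$ in $T$, then $p, q \in V(T_e)$, and
$e \in \{p,q\}$ implies $b \in \Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{tr:deep}
If $d(y) \leq L$, then $d'(y) = d(y)$, and the two trees have the same vertices
of depth at most $d(y)$. The description of $V(T_y)$ following \eqref{eq:next}
gives $y \notin D$.

\ref{tr:Delta}
A rooted tree determines, and is determined by, the sets of descendants of its
vertices.

\ref{tr:moved}
The edge $(p,b)$ lies in $T_p$ but not in $T'$, and $(q,b)$ lies in $T'_q$ but
not in $T$; so $p, q \in \Delta$. Modulo $M$ we have
$d(q) \equiv d'(q) = d'(b) - 1 \equiv d(b) - 1 = d(p)$. If $d(b) \leq L$, then
$p \notin D$ by \ref{tr:deep}, so $p$ is an ancestor of $b$ in $T'$ with
$d'(p) = d'(b) - 1$, contrary to $p \neq q$. Thus $d(b) > L$. Since
$e \notin D$, the vertex $b$ is a proper descendant of $e$ in both trees, and
$p, q \in V(T_e) = V(T'_e)$. Finally, $d(b) = L + 1$ is equivalent to $p = e$,
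and $d'(b) = L + 1$ is equivalent to $q = e$. If $e \in \{p,q\}$, exactly one
of these holds.
\end{proof}

The next two lemmata are our tools for exploiting the identity.

\begin{lemma}
\label{lem:graft}
Assume that $\sat$. Let $b$ have parent $p$ in $T$ and parent $q$ in $T'$, and
let $\varphi$ be a homomorphism $T \setminus T_b \to G$. Then
$N_j(\varphi(p)) \subseteq N_j(\varphi(q))$ for every $j \geq h(b)$.
\end{lemma}

\begin{proof}
Both $p$ and $q$ precede $b$, so they lie outside $T_b$. Given
$v \in N_j(\varphi(p))$, extend $\varphi$ by collapsing $T_b$ on a walk that
starts at $v$. The result is a homomorphism of $T$, hence of $T'$, and it takes
the edge $(q,b)$ to $(\varphi(q), v)$.
\end{proof}

\begin{lemma}
\label{lem:cycle}
If $\sat$, then every homomorphism $\varphi \colon T \to G$ maps every
$y \in D$ to a cyclic vertex.
\end{lemma}

\begin{proof}
The map $\varphi$ is a homomorphism of both trees, and the intervals $V(T_y)$
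and $V(T'_y)$ both start at $y$, so we may assume that
$V(T_y) \subsetneq V(T'_y)$. The first vertex $b$ after $V(T_y)$ then belongs
to $T'_y$. Let $p$ and $q$ be its parents in $T$ and $T'$. By \eqref{eq:next},
some child $z$ of $p$ in $T$ is an ancestor of $y$ in $T$. Going from $z$ to
$y$ in $T$, and then from $y$ to $b$ in $T'$, we obtain a walk
\[
\varphi(z) \to \dots \to \varphi(y) \to \dots \to \varphi(q) \to \varphi(b),
\]
where possibly $z = y$ or $y = q$. It can be continued for $h(b)$ more steps
along the image of $T_b$. Hence $\varphi(z) \in N_{h(b)}(\varphi(p))$.
Lemma~\ref{lem:graft} now provides the edge $\varphi(q) \to \varphi(z)$, which
closes a walk through $\varphi(y)$.
\end{proof}

Applying Lemma~\ref{lem:graft} to a vertex of $\Lambda$ gives the inclusions
that control the components of $G$.

\begin{lemma}
\label{lem:fork}
If $\sat$, then there are positive multiples $k$ and $k'$ of $M$ such that
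every infinite walk $v_0 \to v_1 \to \cdots$ in $G$ satisfies
\begin{equation}
\label{eq:fork}
N_\lambda(v_{L+k'}) \subseteq N_\lambda(v_L) \subseteq N_\lambda(v_{L+k}).
\end{equation}
In particular, $v_{L+1}$ is cyclic.
\end{lemma}

\begin{proof}
Choose $b \in \Lambda$ with $h(b), h'(b) \leq \lambda$, say with
$d(b) = L + 1 < d'(b)$. Its parent $p$ in $T$ has depth $L$ in both trees. Its
parent $q$ in $T'$ has depth greater than $L$ in $T'$, hence also in $T$. Write
$d(q) = L + k$ and $d'(q) = L + k'$. By Lemma~\ref{lem:trees}\ref{tr:moved},
$k' \equiv k \equiv 0 \pmod{M}$. Collapse $T \setminus T_b$ on the walk;
Lemma~\ref{lem:graft} gives the second inclusion. Collapse
$T' \setminus T'_b$ on the walk; the same lemma, with the trees interchanged,
gives the first. Since $v_{L+1} \in N_\lambda(v_L)$, we get
$v_{L+k} \to v_{L+1}$, so $v_{L+1}$ is cyclic.
\end{proof}

\begin{definition}
\label{def:paths}
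A walk is \emph{pleasant} if it has no cyclic vertex. It is an \emph{entryway}
if a cyclic vertex occurs in its last position and nowhere else, and an
\emph{outlet} if one occurs in its first position and nowhere else. Such walks
are necessarily paths. The suprema of their lengths are denoted by $P_G$, $E_G$
and $O_G$, respectively. Let $B_G$ be the supremum of the lengths of the walks
whose last vertex has outneighbours in two different nontrivial components.
\end{definition}

\begin{lemma}
\label{lem:components}
If $\sat$, then $E_G \leq L + 1$, $B_G < L$, and no nontrivial component of $G$
is reachable from another one.
\end{lemma}

\begin{proof}
Every entryway extends to an infinite walk, so $E_G \leq L + 1$ by the last
statement of Lemma~\ref{lem:fork}.

Let $v$ and $v'$ be cyclic outneighbours of the end of a walk
$v_0 \to \dots \to v_L$. Extend this to an infinite walk with $v_{L+1} = v$. By
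\eqref{eq:fork} we have $v_{L+k} \to v'$, so $v'$ is reachable from $v$. By
symmetry, $v$ and $v'$ lie in the same component. Longer walks can be cut down
to their last $L$ edges, so $B_G < L$.

Suppose that a path from a nontrivial component $K$ to another one leaves $K$
along the edge $u \to v'$. A walk of length $L$ ends at $u$ and an infinite
walk starts at $v'$, so $v'$ is cyclic by Lemma~\ref{lem:fork}. As $u$ also has
an outneighbour in $K$, this contradicts $B_G < L$.
\end{proof}

\begin{definition}
\label{def:MG}
Let $M_G$ be the least common multiple of those $m$ for which some component of
$G$ is an $m$-whirl; it is $1$ if there are none and $\infty$ if they are
unbounded. Let $\lambda_G$ be the supremum of those $j$ for which there are an
entryway $u_0 \to \dots \to u_\ell$ with $\ell = E_G \geq 1$ and a vertex $w$
in the component of $u_\ell$ such that $w \to u_\ell$ and
$N_j(w) \neq N_j(u_{\ell-1})$.
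\end{definition}

\begin{lemma}
\label{lem:whirl}
If $\sat$, then every nontrivial component of $G$ is a whirl and $M_G \mid M$.
If, in addition, $E_G = L + 1$, then $\lambda_G < \lambda$.
\end{lemma}

\begin{proof}
Let $K$ be a nontrivial component, and let $k$, $k'$ be as in
Lemma~\ref{lem:fork}. A walk of length $k$ from $u$ to $w$ in $K$ can be
extended by $L$ steps backwards and indefinitely forwards, so \eqref{eq:fork}
gives $N_\lambda(u) \subseteq N_\lambda(w)$. By iteration, the same holds for
any walk in $K$ whose length is divisible by $k$.

We use the standard division of a strongly connected digraph into cyclic
classes. Fix a vertex $o$ of $K$. The lengths of the closed walks at $o$, taken
modulo $k$, are closed under addition, so they form a subgroup $m\ZZ_k$ with
$m \mid k$. For $i \in \ZZ_m$, let $V_i$ consist of the ends of the walks in
$K$ that start at $o$ and have length congruent to $i$ modulo $m$. These
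nonempty sets cover $K$. They are disjoint, because one can return to $o$ from
each vertex. Every edge of $K$ leads from some $V_i$ to $V_{i+1}$.

If $u, w \in V_i$, then a walk from $u$ through $o$ to $w$ has length divisible
by $m$. Inserting a suitable closed walk at $o$ makes its length divisible by
$k$. By the first paragraph and symmetry,
\begin{equation}
\label{eq:block}
N_\lambda(u) = N_\lambda(w) \quad \text{for all $u, w \in V_i$.}
\end{equation}
Each $v \in V_{i+1}$ is cyclic and has an inneighbour in $V_i$, so by
\eqref{eq:block} all of $V_i$ are inneighbours of $v$. Thus $K$ is an
$m$-whirl. Collapsing $T$ on an infinite walk in $K$ from $o$ sends each $x$
into $V_{d(x)}$. This map is a homomorphism of $T'$ too, so it sends $x$ into
$V_{d'(x)}$. Hence $m \mid M$, and therefore $M_G \mid M$.

Finally, let $u_0 \to \dots \to u_{L+1}$ be an entryway ending in $K$, and let
$w \to u_{L+1}$ with $w$ in $K$. Continue the entryway indefinitely within $K$.
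As $m$ divides $k$ and $k'$, the vertices $u_{L+k}$, $u_{L+k'}$ and $w$ all lie
in the block preceding that of $u_{L+1}$. Now \eqref{eq:fork} and
\eqref{eq:block} give $N_\lambda(u_L) = N_\lambda(w)$.
\end{proof}

\begin{definition}
\label{def:Z}
Let $Z$ be the least value of $h(b)$ for a moved vertex $b \notin \Delta$. Such
vertices exist: the last moved vertex is one, since $T_b$ is determined by the
parents of the vertices after $b$. Let $Z_G$ be the supremum of those $j$ for
which $N_j(u) \neq N_j(w)$ for some $u$, $w$ in the same block of a component
that is a whirl.
\end{definition}

\begin{lemma}
\label{lem:Z}
If $\sat$, then $Z_G < Z$.
\end{lemma}

\begin{proof}
Take a moved vertex $b$ with $h(b) = Z$, and let $p$ and $q$ be its parents in
$T$ and $T'$. Let $u$ and $w$ lie in the block $V_i$ of a component that is an
$m$-whirl. Any map that sends each vertex $x$ of $T \setminus T_b$ into
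$V_{i + d(x) - d(p)}$ is a homomorphism. Since $p \neq q$,
$d(p) \equiv d(q) \pmod{M}$ and $m \mid M$, we can choose it so that
$p \mapsto u$ and $q \mapsto w$. Lemma~\ref{lem:graft} gives
$N_Z(u) \subseteq N_Z(w)$, and equality follows by symmetry.
\end{proof}

The remaining three conditions are the instances of Lemma~\ref{lem:cycle}
mentioned in the introduction.

\begin{definition}
\label{def:omega}
Let $\Omega$ consist of the pairs $(d(x), h(x))$ and $(d'(x), h'(x))$ with
$x \in \Delta$. Put
\[
Y := \min \{ j \mid (i,j) \in \Omega \} - 1,
\qquad
\omega(r) := \min \{ i + j \mid (i,j) \in \Omega,\ i \leq r \}
\quad (r \geq 0).
\]
(In \cite{PartII}, $\omega(r)$ is defined separately as
$\xi := \min \{ i + j \mid (i,j) \in \Omega \}$ when $r \geq \xi$. The values
agree, as a pair attaining $\xi$ has $i \leq \xi$.) For $1 \leq r \leq \ell$,
let $\omega_G(\ell, r)$ be the supremum of those $j \geq \ell$ for which $G$
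has walks $v_0 \to \dots \to v_\ell$ and $v'_0 \to \dots \to v'_j$ such that
$v_i = v'_i$ for all $i < r$, the vertex $v_\ell$ is cyclic, and $v'_\ell$ is
not.
\end{definition}

\begin{lemma}
\label{lem:pleasant}
If $\sat$, then $P_G < H$, $O_G \leq Y + 1$, and
$\omega_G(L+1, r) < \omega(r)$ for $1 \leq r \leq L + 1$.
\end{lemma}

\begin{proof}
By Lemmata~\ref{lem:trees} and~\ref{lem:cycle}, if $x \in \Delta$, then every
homomorphism $T \to G$ sends some $y \in V(T_x)$ with $d(y) > L$ to a cyclic
vertex. We show that the failure of any of the inequalities contradicts this.
Each time we may assume that the minimum defining $H$, $Y$ or $\omega(r)$ is
attained in $T$.

If $P_G \geq H$, take $x = x_1$ and collapse $T$ on a pleasant path.

If there is an outlet $v_0 \to \dots \to v_{Y+2}$, take $x \in \Delta$ with
$h(x) = Y + 1$. Collapse $T_x$ on $v_1 \to \dots \to v_{Y+2}$. Collapse the
rest of $T$, if any, on a walk within the component of $v_0$, chosen so that
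the parent of $x$ goes to $v_0$.

If $\omega_G(L+1, r) \geq \omega(r)$, take walks as in
Definition~\ref{def:omega} with $\ell = L + 1$ and $j \geq \omega(r)$, and
extend the first one to an infinite walk. No $v'_i$ with $i > L$ is cyclic,
since otherwise $v'_{L+1}$ would be cyclic by Lemma~\ref{lem:fork}. Take
$x \in \Delta$ with $d(x) \leq r$ and $d(x) + h(x) = \omega(r)$. Send $y$ to
$v'_{d(y)}$ if $y \in V(T_x)$, and to $v_{d(y)}$ otherwise. This is a
homomorphism, because the two walks agree at all depths less than $d(x)$.
\end{proof}

We are ready to state the criterion and to finish its proof.

\begin{theorem}[{Lehtonen, Waldhauser \cite[Theorem~7.31]{PartII}}]
\label{thm:main}
For any digraph $G$ and distinct $t, t' \in B_n$, the identity $t \approx t'$
holds in $\GA{G}$ if and only if all of the following are true.
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{c:whirl} The nontrivial components of $G$ are whirls.
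\item\label{c:reach} No nontrivial component is reachable from another one.
\item\label{c:M} $M_G \mid M$.
\item\label{c:P} $P_G < H$.
\item\label{c:E} $E_G \leq L + 1$.
\item\label{c:O} $O_G \leq Y + 1$.
\item\label{c:Z} $Z_G < Z$.
\item\label{c:B} $B_G < L$.
\item\label{c:omega} $\omega_G(L+1, r) < \omega(r)$ for $1 \leq r \leq L + 1$.
\item\label{c:lambda} $E_G = L + 1$ implies $\lambda_G < \lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmata~\ref{lem:components}, \ref{lem:whirl}, \ref{lem:Z}
and~\ref{lem:pleasant} give necessity. Assume now that the conditions hold. By
Proposition~\ref{prop:hom} and symmetry, it is enough to show that an arbitrary
homomorphism $\varphi \colon T \to G$ is a homomorphism of $T'$. Ancestors,
descendants and children refer to $T$ throughout. Conditions \ref{c:reach} and
\ref{c:E} have the following consequence.
\begin{itemize}
\item[($*$)]
If a walk $v_0 \to \dots \to v_j$ ends at a cyclic vertex, then its cyclic
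vertices form a final segment, which begins at an index at most $L + 1$.
\end{itemize}

\emph{Step 1: every $x \in \Delta$ has a descendant with cyclic image.}
Let $x$ be a counterexample of least depth $r$. Then $\varphi$ maps a longest
path of $T_x$ to a pleasant path $W$ of length $h(x)$ starting at $\varphi(x)$.
By \ref{c:P}, $x$ is not the root, so it has a parent $z$. By \ref{c:O},
$\varphi(z)$ is not cyclic, for otherwise $\varphi(z)$ followed by $W$ would be
an outlet of length $h(x) + 1 \geq Y + 2$.

Since $z \in \Delta$ and $d(z) < r$, some descendant of $z$ has a cyclic image.
Let $v_0 \to \dots \to v_j$ be the image of the path from the root to that
descendant, extended within its last component so that $j \geq L + 1$. By
($*$), the vertices $v_{L+1}, \dots, v_j$ are cyclic. As $v_{r-1} = \varphi(z)$
is not, we have $r \leq L + 1$. The walk $v_0 \to \dots \to v_{r-1}$ followed
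by $W$ has length $r + h(x)$, which is at least $L + 1$ by
Lemma~\ref{lem:trees}\ref{tr:Delta}. Its vertex of index $L + 1$ lies on $W$
and so is not cyclic. Hence
$\omega_G(L+1, r) \geq r + h(x) \geq \omega(r)$, contrary to \ref{c:omega}.

This completes Step~1. In view of ($*$), it shows that
\begin{equation}
\label{eq:cyclic}
\text{$\varphi(x)$ is cyclic whenever $x \in \Delta$ and $d(x) > L$.}
\end{equation}

Now let $(q,b)$ be an edge of $T'$ that is not an edge of $T$. We have to prove
that $\varphi(q) \to \varphi(b)$. Let $p$ be the parent of $b$ in $T$, and let
$e$ be the ancestor of $b$ at depth $L$. By Lemma~\ref{lem:trees}, the set
$\Delta \cap V(T_e)$ spans a subtree $S$ of $T$ that has root $e$ and contains
the distinct vertices $p$ and $q$. By \eqref{eq:cyclic}, every vertex of $S$
other than $e$ has a cyclic image.

\emph{Step 2: there is a cyclic vertex $w$ with
$N_\lambda(w) = N_\lambda(\varphi(e))$.}
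If $\varphi(e)$ is cyclic, take $w = \varphi(e)$. If not, let $y$ be a child of
$e$ in $S$. By ($*$), the path from the root to $y$ is mapped to an entryway of
length $L + 1$, so $E_G = L + 1$ by \ref{c:E}. By \ref{c:lambda}, we may take
for $w$ any inneighbour of $\varphi(y)$ in the component of $\varphi(y)$.

\emph{Step 3: $\varphi(q) \to \varphi(b)$.}
Define $\psi$ on $S$ by $\psi(e) := w$ and $\psi(x) := \varphi(x)$ for
$x \neq e$. The children of $e$ in $S$ are mapped into
$N_\lambda(\varphi(e)) = N_\lambda(w)$, so $\psi$ is a homomorphism $S \to G$.
All its values are cyclic. By \ref{c:whirl}--\ref{c:M}, they lie in a single
component, which is an $m$-whirl with $m \mid M$. Since
$d(p) \equiv d(q) \pmod{M}$, the vertices $\psi(p)$ and $\psi(q)$ are in the
same block, and \ref{c:Z} gives
\begin{equation}
\label{eq:twins}
N_Z(\psi(p)) = N_Z(\psi(q)).
\end{equation}

A walk of length $Z$ starts at $\varphi(b)$, and if $b \in \Lambda$, then so
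does a walk of length $\lambda$. For $b \in \Delta$ this holds because
$d(b) > L$ makes $\varphi(b)$ cyclic. For $b \notin \Delta$ it follows from the
definitions of $Z$ and $\lambda$, because $b$ is moved and $h(b) = h'(b)$.
Starting from the edge $\varphi(p) \to \varphi(b)$, we therefore obtain in turn
\[
\psi(p) \to \varphi(b), \qquad
\psi(q) \to \varphi(b), \qquad
\varphi(q) \to \varphi(b).
\]
The middle edge comes from \eqref{eq:twins}. The first needs an argument only
if $p = e$, and the last only if $q = e$. In those cases $b \in \Lambda$ by
Lemma~\ref{lem:trees}\ref{tr:moved}, and Step~2 applies.
\end{proof}

\begin{remark}
Condition \ref{c:B} was not used in the proof of sufficiency. It is therefore a
consequence of the other nine and can be deleted from the theorem.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Special cases}
\label{sec:special}

We apply Theorem~\ref{thm:main} to trees of height at most two. The \emph{weak
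components} of a digraph are its connected components when the directions of
the edges are ignored. Call a digraph \emph{uniform} if all its vertices have
the same nonempty outneighbourhood. A digraph is \emph{directed bipartite} if
it has no walk of length $2$; equivalently, its vertices can be split into two
sets so that all edges lead from the first to the second.

\begin{proposition}
\label{prop:low}
Assume that $O_G \leq 0$ and $\sat$, where $G(t)$ and $G(t')$ have height at
most $2$ and different sets of leaves of depth $1$. Then each weak component of
$G$ is uniform or directed bipartite.
\end{proposition}

\begin{proof}
We have $H \leq 2$, $M = 1$ and $L = 0$. Let $x$ be a leaf of depth $1$ in one
tree but not in the other. In the other tree it either has a child, so that
$\omega(1) \leq 1$, or is a leaf of depth $2$, so that $\lambda = 0$.

By \ref{c:whirl}--\ref{c:M} and $O_G \leq 0$, each nontrivial component $K$ is
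a $1$-whirl that no edge leaves. Let $u \to v$ be an edge entering $K$ from
outside. It is an entryway, so \ref{c:E} shows that $E_G = 1$ and that $u$ has
no inneighbour. By \ref{c:lambda}, $N_\lambda(u) = N_\lambda(v) = V(K)$.
Moreover $N_0(u) = N_\lambda(u)$: this is trivial if $\lambda = 0$, and if
$\omega(1) \leq 1$, then all outneighbours of $u$ are cyclic by \ref{c:omega}.
So the weak component containing $K$ is uniform. A weak component without
cyclic vertices is directed bipartite by \ref{c:P}.
\end{proof}

Let $s_n(G)$ be the number of distinct operations that the members of $B_n$
induce on $\GA{G}$. The sequence $(s_n(G))_{n \geq 3}$ is the \emph{associative
spectrum} of $\GA{G}$.

\begin{lemma}
\label{lem:constant}
Assume that each weak component of $G$ is uniform or directed bipartite. Then
the spectrum is constant $2$ if some directed bipartite weak component has an
edge, and it is constant $1$ otherwise.
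\end{lemma}

\begin{proof}
A homomorphism maps a DFS tree into a single weak component. The homomorphisms
into a uniform digraph are the maps that send $x_2, \dots, x_n$ into the common
outneighbourhood, whatever the tree is. For $n \geq 3$, a homomorphism into a
directed bipartite graph exists precisely when this graph has an edge and the
tree is the unique one of height $1$. Now apply Proposition~\ref{prop:hom}.
\end{proof}

\begin{remark}
\label{rem:assoc}
The two sides of the associative law have depth sequences $(0,1,1)$ and
$(0,1,2)$. Here $Y = -1$, so \ref{c:O} gives $O_G \leq 0$, and
Proposition~\ref{prop:low} applies. By Lemma~\ref{lem:constant}, $\GA{G}$ is
therefore associative if and only if each weak component of $G$ is uniform or
is a single vertex without a loop. This is a form of Poomsa-ard's description
of the associative digraphs~\cite{Poo}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

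\section{Spectrum dichotomy}
\label{sec:dichotomy}

For $n \geq 3$, let $\rho_n$ be the number of sets that occur as the set of
leaves of depth $1$ of a DFS tree on $X_n$. This count, its growth rate and the
extremal digraph in Remark~\ref{rem:sharp} come from \cite[Section~9]{PartII},
where $\rho_n$ is written $\lvert R_{n-1} \rvert$.

\begin{lemma}
\label{lem:count}
Each of the $\rho_n$ sets occurs for a tree of height at most $2$, and there
are at least $\rho_n$ DFS trees on $X_n$ with pairwise different sets of
leaves. Furthermore, $\rho_n = \Theta(\alpha^n)$, where $\alpha \approx 1.755$
is the real root of $x^3 - 2x^2 + x - 1$.
\end{lemma}

\begin{proof}
The subtrees at the children of the root partition $\{x_2, \dots, x_n\}$ into
intervals, and the leaves of depth $1$ are the one-element intervals. Every
partition into intervals is realized by a tree of height at most $2$. It is
also realized by a tree in which each interval is a path, and the leaves of
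that tree determine the partition. This proves the first two claims.

It also shows that $\rho_n$ counts the binary words of length $n - 1$ in which
every maximal run of zeros has length at least $2$. With
$f := 1 + z^2/(1-z)$, such words have the generating function
\[
\frac{f}{1 - zf} = \frac{1 - z + z^2}{1 - 2z + z^2 - z^3}.
\]
It has a simple pole at $1/\alpha$, and its other two poles have modulus
$\sqrt{\alpha}$. The estimate follows.
\end{proof}

\begin{theorem}[{Lehtonen, Waldhauser \cite[Theorem~9.6]{PartII}}]
Every digraph $G$ falls under exactly one of the following cases.
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{d:1}
$\GA{G}$ is associative, and the spectrum is constant $1$.
\item\label{d:2}
Each weak component of $G$ is associative or is a directed bipartite graph with
an edge, the second kind is present, and the spectrum is constant $2$.
\item\label{d:exp}
$s_n(G) \geq \rho_n = \Theta(\alpha^n)$ for all $n \geq 3$.
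\end{enumerate}
\end{theorem}

\begin{proof}
The cases exclude one another. Suppose that $s_n(G) < \rho_n$ for some
$n \geq 3$. By Lemma~\ref{lem:count} and the pigeonhole principle, $\GA{G}$
satisfies an identity whose trees have different sets of leaves. For this
identity $Y = -1$, so $O_G \leq 0$. For the same reason, $\GA{G}$ satisfies an
identity whose trees have height at most $2$ and different sets of leaves of
depth $1$. Proposition~\ref{prop:low}, Lemma~\ref{lem:constant} and
Remark~\ref{rem:assoc} now put $G$ in case \ref{d:1} or \ref{d:2}.
\end{proof}

\begin{remark}
\label{rem:sharp}
The bound in \ref{d:exp} is attained by the digraph on $\{u,v,w\}$ with edges
$u \to v$, $u \to w$, $w \to w$. Apart from the constant map to $w$, its
homomorphisms from a DFS tree are the maps that send the root to $u$, some set
of leaves of depth $1$ to $v$, and everything else to $w$. Hence its spectrum
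is $(\rho_n)_{n \geq 3}$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
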